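\documentclass{amsart}

\usepackage{microtype}
\usepackage{booktabs}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Restacked sphere coverings and Ryshkov's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct sphere coverings in dimensions $9$, $16$, $18$, $19$, and $21$ that are thinner than all those previously known. They are obtained by modifying the layers of known configurations, and none of them is a lattice. We also construct lattices that cover more thinly than $A_{16}^*$ and $A_{18}^*$. These were the last two open cases of a problem going back to Ryshkov, and it follows that $A_n^*$ is an optimal lattice covering if and only if $n \le 5$.
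\end{abstract}

\maketitle

\section{Introduction}

The sphere covering problem asks how economically $\R^n$ can be covered by congruent balls. If the centers form a periodic set with $\delta$ points per unit volume and covering radius $R$, then the density of the covering is $V_nR^n\delta$, where $V_n=\pi^{n/2}/(n/2)!$. The least possible density is known only for $n\le2$. Among lattices, the dual root lattice $A_n^*$ is optimal for $n\le5$ \cite{kershner,bambah,dr,rb}, and Garber \cite{garber} has recently solved the six-dimensional case.

In 1967 Ryshkov \cite{ryshkov} showed that $A_n^*$ is not an optimal lattice covering when $n$ is large, and he asked where it first fails. Bambah and Sloane \cite{bs} found thinner lattices for all $n\ge24$, and Smith \cite{smith} for $n=22$ and $23$. Baranovskii and Anzin did the same for $n=9$, $11$, $13$, $14$, and $15$ (see \cite[Section~3]{sv2006}), using Coxeter's lattices $A_n^r$ \cite{coxeter}. Sch\"urmann and Vallentin \cite{sv2006} treated $n=6$, $7$, and $8$, which located the first failure, and they posed the problem of answering Ryshkov's question exhaustively by deciding the remaining dimensions. Together with Dutour Sikiri\'c \cite{dsv2008,dsv2009}, they went on to decide all but $16$ and $18$. In those two dimensions, $A_n^*$ has remained the thinnest covering known (see \cite[Table~1]{garber}).

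In this paper, we settle both cases by constructing thinner lattices. We obtain better bounds still without the lattice condition, and in this way we improve the records in five dimensions, as shown in Table~\ref{tablerecords}.

\begin{table}[ht]
\caption{The previous records for covering density, from \cite{dsv2008,dsv2009,garber}, and upper bounds for the densities of our coverings.}
\label{tablerecords}
\centering
\begin{tabular}{ccccc}
\toprule
Dimension & Previous record & Achieved by & New non-lattice & New lattice\\
\midrule
$9$ & $4.268575$ & $L_9^c$ & $4.227$ & \\
$16$ & $15.310927$ & $A_{16}^*$ & $12.94$ & $14.99$\\
$18$ & $21.840949$ & $A_{18}^*$ & $17.52$ & $20.85$\\
$19$ & $21.229200$ & $A_{19}^{10}$ & $19.89$ & \\
$21$ & $27.773140$ & $A_{21}^{11}$ & $26.80$ & \\
\bottomrule
\end{tabular}
\end{table}

The general idea of modifying layers comes from Cohn and Rajagopal \cite{cr}. They build packings and kissing configurations by cutting a known example into layers and changing some of them. We cut $A_n^*$ into translates of $A_{n-1}$ and keep roughly one layer in three. When $3$ divides $n+1$, keeping every third layer gives a Coxeter lattice, including the record holders $A_{17}^6$ and $A_{20}^7$. In other dimensions we insert stacking faults, which restore the symmetry under permutations of all $n+1$ coordinates. In nine dimensions we shear $D_9^+$, which can be viewed as a family of $D_5$ layers over a four-colored configuration in $\R^4$ resembling those in \cite{cr}.

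The closest earlier work is that of Ahrend and Dutour Sikiri\'c \cite{ads}, who found record non-lattice coverings in six and seven dimensions by varying the heights of the $D_{n-1}$ layers in $D_n^+$. Deforming a configuration so as to split its deepest holes is a technique used for $E_8$ in \cite{sv2005} and for Coxeter lattices in \cite{dsv2008}.

Our proofs can be checked by hand, but they give only upper bounds for the covering radii. We do not claim that any of our coverings is optimal, or that the non-lattice ones beat every lattice.

We first derive a formula for the distance to a union of layers (Section~\ref{sec:layers}). We then apply it to the non-lattice coverings (Section~\ref{sec:nonlattice}) and the lattices (Section~\ref{sec:lattice}), and we finish with the nine-dimensional construction (Section~\ref{sec:9d}), which can be read independently.

\section{From layers to covering radii}
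\label{sec:layers}

\subsection{Stacking $A_{n-1}$ layers}

Fix $n\ge16$ and $\omega>0$. Give the coordinates $x_0,\dots,x_n$ of $\R^{n+1}$ the weights $w_0=\omega$ and $w_1=\dots=w_n=1$, and let $N=n+\omega$ and $\one=(1,\dots,1)$. We make $\R^{n+1}/\R\one$ into an $n$-dimensional Euclidean space by setting
\[
\|x\|^2=\sum_{i=0}^n w_ix_i^2-\frac1N\Big(\sum_{i=0}^n w_ix_i\Big)^2
=\sum_{i=1}^n(x_i-\bar x)^2+\frac{\omega}{nN}\,\chi(x)^2,
\]
where $\bar x$ is the mean of $x_1,\dots,x_n$ and $\chi(x)=\sum_{i=1}^n(x_i-x_0)$. Let $\Lambda$ be the image of $\Z^{n+1}$. The level sets of $\chi$ in $\Lambda$ are translates of $A_{n-1}$ lying in parallel hyperplanes, and $\omega$ controls only their spacing. The covolume of $\Lambda$ is $\sqrt{\omega/N}$, and $\Lambda=A_n^*$ when $\omega=1$.

For a nonempty periodic set $S\subseteq\Z$ of density $\sigma$, let
\[
X=\{p\in\Lambda:\chi(p)\in S\}.
\]
If $X$ has covering radius $R$, then its covering density is
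\begin{equation}\label{eqdensity}
V_nR^n\sigma\sqrt{N/\omega}.
\end{equation}

\subsection{Rounding along the diagonal}

Let $x\in\R^{n+1}$, and let $r$ be its distance from $X$. To bound $r$, we can assume by continuity that no two coordinates of $x$ differ by an integer. For $p\in\Lambda$ put
\[
v(p)=N\big(r^2-\|x-p\|^2\big),
\]
so that $v(p)\le0$ whenever $p\in X$.

As $t$ increases, the point $\lfloor x+t\one\rfloor$ runs through a sequence $(p_j)_{j\in\Z}$, taking the value $p_j$ for $t_{j-1}\le t<t_j$. Each step increases one coordinate by $1$, and the sequence has period $n+1$ in $\Lambda$. (This sequence is familiar from nearest point algorithms \cite{msc}.) The \emph{weight} of a step is the weight of the coordinate it changes. Let $\mu_j$ be the weighted mean of the coordinates of $x-p_j$, and define
\begin{gather*}
a_j=N(\tfrac12-t_{j-1}-\mu_j),\qquad b_j=N(\tfrac12-t_j-\mu_j),\\
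m_j=a_j-b_j,\qquad y_j=(a_j+b_j)/2,\qquad v_j=v(p_j).
\end{gather*}
These sequences have period $n+1$, and all sums over $j$ run over one period. We call $m_j$ the \emph{mass} of the index $j$. The masses are positive and add up to $N$. The \emph{cost} of $j$ is
\[
c_j=m_j\big(3-v_j+y_j^2+m_j^2/12\big).
\]

\begin{lemma}
If the step from $p_j$ to $p_{j+1}$ has weight $w$, then
\begin{equation}\label{eqstep}
a_{j+1}=b_j+w\qquad\text{and}\qquad v_{j+1}-v_j=a_{j+1}^2-b_j^2.
\end{equation}
Furthermore,
\begin{equation}\label{eqmain}
r^2=\frac N{12}+\frac3N-\frac1{N^2}\sum_jc_j.
\end{equation}
\end{lemma}

\begin{proof}
The step changes one coordinate of $x-p_j$ from $1-t_j$ to $-t_j$, and $\mu_{j+1}=\mu_j-w/N$. It therefore increases $\|x-p_j\|^2$ by $w(2t_j-1+2\mu_j)-w^2/N$, which gives \eqref{eqstep}. For $t_{j-1}\le t<t_j$, the fractional parts $\{x_i+t\}$ satisfy
\[
\sum_iw_i\big(\{x_i+t\}-\tfrac12\big)^2=\|x-p_j\|^2+N\big(\tfrac12-t-\mu_j\big)^2.
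\]
Integrating over an interval of length $1$ yields
\[
\frac N{12}=\sum_j\frac{m_j}N\Big(r^2-\frac{v_j}N+\frac{y_j^2+m_j^2/12}N\Big),
\]
which is \eqref{eqmain}.
\end{proof}

Our task is thus to bound the total cost from below. The relations \eqref{eqstep} and the costs are unchanged if we reverse the order of the indices and replace $(a_j,b_j)$ with $(-b_j,-a_j)$. We will refer to this symmetry as \emph{reversal}.

\subsection{Local bounds for the cost}

Let $\psi(m)=m(m-6)^2/12$. If the step into $j$ has weight $1$, then $v_j-v_{j-1}=2y_j+m_j-1$, and if the step out of $j$ has weight $1$, then $v_j-v_{j+1}=-2y_j+m_j-1$. In these two cases, respectively,
\begin{equation}\label{eqcost}
\begin{aligned}
c_j&=m_j(y_j-1)^2+\psi(m_j)-m_jv_{j-1},\\
c_j&=m_j(y_j+1)^2+\psi(m_j)-m_jv_{j+1}.
\end{aligned}
\end{equation}
Call $j$ \emph{kept} if $p_j\in X$. A kept index has $c_j\ge3m_j$, and an index joined to a kept index by a step of weight $1$ has $c_j\ge0$.

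If two consecutive kept indices are joined by two or three steps, all of weight~$1$, we call the set of indices between them a \emph{single} or a \emph{pair}, respectively. A \emph{group} is a kept index, a single, or a pair, and its mass and cost are the sums over its indices. A pair is \emph{heavy} if its mass lies strictly between $9/2$ and $9$.

The cost of a pair is governed by the cubic
\[
g(M)=\frac{3M}4-\frac{M(M-9/2)(9-M)}9,
\]
which satisfies $g(9/2+s)=27/8-3s/2+s^3/9$. It is concave on $[0,9/2]$ and convex on $[9/2,9]$. On the latter interval its minimum occurs at $6.62\ldots$, and the minima of $g(M)$, $g(M)-3M/8$, and $g(M)-3M/4$ are $1.253\ldots$, $-1.277\ldots$, and $-3.897\ldots$. Thus, for $9/2\le M\le9$,
\begin{equation}\label{eqg}
g(M)\ge\max\Big(\frac54,\ \frac{3M}8-\frac{21}{16},\ \frac{3M}4-\frac{39}{10}\Big).
\end{equation}

\begin{lemma}\label{lemmapair}
Let $\{1,2\}$ be a pair of mass $M$, and put $h=-v_0\ge0$ and $h'=-v_3\ge0$. Then
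\begin{equation}\label{eqslope}
6a_3=h-h'+9-2M-2m_2.
\end{equation}
If $M\le9$, then
\begin{equation}\label{eqpair}
c_1+c_2\ge g(M)+\frac{9-M}{18}\big(2m_1m_2+M(h+h')\big).
\end{equation}
If the pair is not heavy, or $a_3\ge0$, or $b_0\le0$, then $c_1+c_2\ge3M/4$.
\end{lemma}

\begin{proof}
Let $z=b_1+1/2$, $\Delta=m_1-m_2$, and $D=h-h'$. By \eqref{eqstep},
\[
y_1=z+\frac{m_1-1}2,\quad y_2=z-\frac{m_2-1}2,\quad a_3=z+\frac32-m_2,\quad D=6z+2\Delta,
\]
and \eqref{eqslope} follows. We apply the first line of \eqref{eqcost} to $c_1$ and the second to $c_2$, and we substitute $z=D/6-\Delta/3$. The result can be written in two ways:
\begin{align*}
c_1+c_2&=g(M)+\frac{(9-M)m_1m_2}9+\frac{M(h+h')}2+\frac{MD(D+2\Delta)}{36}\\
&=\frac{3M}4+\frac{M-9}{36}\big(3M(M-6)+(D+\Delta)^2\big)+\frac{D^2}4+\frac{D\Delta+M(h+h')}2.
\end{align*}
Since $|D\Delta|\le M(h+h')$, the first line gives \eqref{eqpair}, and the second gives $c_1+c_2\ge3M/4$ for $M\ge9$. For $M\le9/2$ we have $g(M)\ge3M/4$. Finally, if the pair is heavy and $a_3\ge0$, then $h\ge2M-9$ by \eqref{eqslope}, and \eqref{eqpair} gives $c_1+c_2\ge3M/4$. The case $b_0\le0$ follows by reversal.
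\end{proof}

\begin{lemma}\label{lemmalight}
A kept index or single of mass $m$ costs at least $\frac38m+\frac{21}8\min(m,1)$. Every group of mass $m$ other than a heavy pair costs at least $3m/4$, and also at least $3\min(m,1)$.
\end{lemma}

\begin{proof}
For a kept index, everything follows from $c_j\ge3m$. A single costs at least $m+\psi(m)$, as we see by averaging the two lines of \eqref{eqcost}. The function $5m/8+\psi(m)$ vanishes at $0$, is concave on $[0,4]$, equals $65/24>21/8$ at $1$, and is at least $5m/8+(m-6)^2/3>3$ for $m\ge4$. Hence it is at least $\frac{21}8\min(m,1)$, which proves the assertions about singles. For pairs we use Lemma~\ref{lemmapair}, together with the concavity of $g$ on $[0,9/2]$ and the values $g(0)=0$, $g(1)>3$, and $g(9/2)>3$.
\end{proof}

\section{Non-lattice coverings}
\label{sec:nonlattice}

In this section $\omega=1$, so that $N=n+1$ and $\Lambda=A_n^*$, and we assume $3\nmid N$. We let $S$ consist of the residue classes
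\begin{align*}
&0,3,6,\dots,N-2 \pmod N &&\text{if $N\equiv2\pmod3$, or}\\
&0,3,6,\dots,N-4,\,N-2\pmod N &&\text{if $N\equiv1\pmod3$,}
\end{align*}
and we call the resulting set $X_n$. In other words, we advance three layers at a time, except for one or two faults per period at which we advance only two. The density of $S$ is $\sigma=\lceil N/3\rceil/N$. Because $S$ contains $0$ but is not a subgroup of $\Z$, the set $X_n$ is not a lattice.

The purpose of the faults is to give $S$ period $N$. Modulo $N$, the function $\chi$ is the sum of all $n+1$ coordinates, and so every step from $p_j$ to $p_{j+1}$ increases it by $1$. The kept indices therefore form a translate of $S$, whatever $x$ may be, and every index belongs to exactly one group.

\subsection{Sixteen dimensions}

When $N=17$, it is enough to count heavy pairs.

\begin{theorem}
The covering radius of $X_{16}$ satisfies
\[
R^2\le\frac{17}{12}+\frac3{17}-\frac{27}{5\cdot17^2},
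\]
and its covering density is less than $12.94$.
\end{theorem}

\begin{proof}
By \eqref{eqmain} we must show that the total cost is at least $27/5$. There are at most three heavy pairs. Let $m$ be the total mass of the other groups, whose total cost is at least $3m/4$ and at least $3\min(m,1)$ by Lemma~\ref{lemmalight}.

If there is at most one heavy pair, then $m>8$ and the cost exceeds $6$. If there are two and $m\ge1$, then the cost is at least $3+2\cdot\frac54$ by \eqref{eqpair} and \eqref{eqg}. If there are two and $m<1$, then their average mass exceeds $8$, and by convexity they cost at least $2g(8)=52/9$. If there are three, then their average mass is at most $17/3$, and they cost at least $3g(17/3)=5.404\ldots$. The density bound follows from \eqref{eqdensity}.
\end{proof}

\subsection{Eighteen, nineteen, and twenty-one dimensions}

For larger $N$ there is room for three very cheap pairs. However, a cheap pair forces some mass into the groups next to it, where that mass is expensive.

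\begin{theorem}
For $n\ge16$, the covering radius of $X_n$ satisfies
\[
R^2\le\frac N{12}+\frac{21}{8N}+
\begin{cases}
0&\text{if $N\equiv1\pmod3$, and}\\
21/(8N^2)&\text{if $N\equiv2\pmod3$.}
\end{cases}
\]
In particular, $X_{18}$, $X_{19}$, and $X_{21}$ have covering densities less than $17.52$, $19.89$, and $26.80$, respectively.
\end{theorem}

\begin{proof}
Define the \emph{surplus} of a group to be its cost minus $3/8$ of its mass. By \eqref{eqmain}, we must show that the total surplus is at least $0$ in the first case and at least $-21/8$ in the second. Only a heavy pair can have negative surplus. We then call the pair \emph{deficient}, and by \eqref{eqpair} and \eqref{eqg} its deficit $d$ is at most $21/16$.

We say a deficient pair \emph{faces} the side on which its index of smaller mass lies, with ties broken arbitrarily. Consider a deficient pair $\{1,2\}$ of mass $M$ that faces right, so that $m_2\le m_1$; pairs that face left are treated by reversal. Lemma~\ref{lemmapair} shows that $a_3<0$. Let
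\[
T=v_3+6a_3+9=18-2M-2m_2+h-2h',
\]
where the second expression comes from \eqref{eqslope}. Then $m_2+h+h'\ge9-M-T/2$ and $2m_1m_2\ge Mm_2$, and so \eqref{eqpair} gives
\[
d\le\frac{M(9-M)}{36}\,T-\frac{M(M-15/2)^2}6.
\]
Hence $T>0$, and we claim that
\begin{equation}\label{eqdeficit}
d\le\min(21/16,\,7T/16).
\end{equation}
This is clear if $T\ge3$. It is also clear if $M\ge6.7$, for then $M(9-M)/36<7/16$. In the remaining case we use $M(9-M)/36\le9/16$ and $M(M-15/2)^2/6\ge0.48>T/8$.

Suppose first that $\{4,5\}$ is a pair, of mass $M'$. By \eqref{eqstep},
\[
0\ge v_6=T-6m_3-4m_4-2m_5,
\]
and so \eqref{eqdeficit} implies
\[
d\le\tfrac{21}8m_3+\min\big(\tfrac{21}{16},\tfrac74M'\big).
\]
We charge the first term to the kept index $3$ and the second to the pair $\{4,5\}$.

The index $3$ has surplus at least $\frac{21}8m_3$. It cannot be charged from the right as well, since that would require $b_3>0$, whereas $b_3\le a_3<0$. If $M'\le7/2$, then the surplus of $\{4,5\}$ is at least
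\[
g(M')-\tfrac38M'\ge\min\big(\tfrac{21}8,\tfrac72M'\big),
\]
because the left side is concave, vanishes at $0$, and exceeds $21/8$ at $3/4$ and $7/2$. This surplus pays for charges from both sides. If $M'>7/2$, then Lemma~\ref{lemmapair} and $b_3<0$ show that the surplus is at least $3M'/8>21/16$, which pays for one charge. A second charge would require $a_6\ge b_6>0$, and then $M'=3+b_3-a_6<3$. Thus, all these charges can be paid.

There remain at most two deficient pairs, namely those that face a fault. When $N\equiv2\pmod3$, we leave their deficits unpaid, at a loss of at most $21/8$.

When $N\equiv1\pmod3$, we can assume that $3$, $5$, and $7$ are kept while $4$ and $6$ are singles. None of these five indices has been charged. If their total mass is $m$, then their total surplus is at least $\frac{21}8\min(m,1)$ by Lemma~\ref{lemmalight}. If $\{1,2\}$ is deficient and faces right, then
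\[
0\ge v_7=\tfrac43T+4-\tfrac13v_3-2(4m_3+3m_4+2m_5+m_6).
\]
It follows that $4m_3+3m_4+2m_5+m_6>2$. Hence $m>1/2$, which is enough to pay for one deficit. If in addition $\{8,9\}$ is deficient and faces left, then $m_4+2m_5+3m_6+4m_7>2$. Adding the two inequalities gives $m>1$, which is enough to pay for both.

The density bounds now follow from \eqref{eqdensity}.
\end{proof}

\section{Lattice coverings in sixteen and eighteen dimensions}
\label{sec:lattice}

To obtain a lattice, we must stack without faults. We take $S=3\Z$, and we compensate by moving the layers closer together, with $\omega=2/3$. Call the resulting lattice $Y_n$. Explicitly, it is
\[
\{x\in\Z^n:x_1+\dots+x_n\equiv0\!\!\pmod3\}
\]
with the quadratic form
\[
x_1^2+\dots+x_n^2-\frac3{3n+2}(x_1+\dots+x_n)^2.
\]

\begin{theorem}\label{theoremlattice}
The lattices $Y_{16}$ and $Y_{18}$ have covering densities less than $14.99$ and $20.85$, respectively.
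\end{theorem}

\begin{proof}
We will show that the total cost is at least $-2.2$ for $n=16$ and at least $-7.2$ for $n=18$. Then \eqref{eqmain} with $N=50/3$ or $56/3$ gives $R^2<1.57681$ or $R^2<1.736934$, respectively. By \eqref{eqdensity} the densities are $5V_{16}R^{16}/3$ and $\sqrt{28}\,V_{18}R^{18}/3$, and the theorem follows.

Number the indices so that the step of weight $\omega$ goes from $p_1$ to $p_2$. That step changes $\chi$ by $-n$, and every other step in the period increases $\chi$ by $1$. All congruences below are modulo $3$. Each index is kept or joined to a kept index by a step of weight $1$, and so has nonnegative cost, with two possible exceptions: the index $1$ if $\chi(p_1)\equiv2$, and the index $2$ if $\chi(p_2)\equiv1$.

If $\chi(p_1)\equiv2$, then $q=p_1+p_3-p_2$ lies in $Y_n$. The vectors $p_2-p_1$ and $p_3-p_2$ have inner product $-\omega/N$, so
\[
v_1-v(q)=v_2-v_3+2\omega=-2y_1+m_1-1+2m_2.
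\]
Since $v(q)\le0$, we conclude that
\begin{equation}\label{eqc1}
c_1\ge m_1(y_1+1)^2+\psi(m_1)-2m_1m_2.
\end{equation}
Similarly, if $\chi(p_2)\equiv1$, then the point $p_2+p_0-p_1$ shows that
\begin{equation}\label{eqc2}
c_2\ge m_2(y_2-1)^2+\psi(m_2)-2m_1m_2.
\end{equation}

Let $M=m_1+m_2$, and note that $y_1-y_2=M/2-2/3$. For all real $\xi_1$ and $\xi_2$ we have $m_1\xi_1^2+m_2\xi_2^2\ge m_1m_2(\xi_1-\xi_2)^2/M$, and $\psi(m_1)+\psi(m_2)=\psi(M)+m_1m_2(2-M/4)$. Thus, if $\xi_1-\xi_2=M/2+\tau$, then
\begin{equation}\label{eqmerge}
m_1\xi_1^2+m_2\xi_2^2+\psi(m_1)+\psi(m_2)\ge\psi(M)+m_1m_2(2+\tau+\tau^2/M).
\end{equation}

Suppose $n=18$. Then $\chi(p_1)\equiv\chi(p_2)$, and if the common value is $0$ there are no exceptions. If it is $1$, we add \eqref{eqc2} to the first line of \eqref{eqcost} for $c_1$. If it is $2$, we add \eqref{eqc1} to the second line of \eqref{eqcost} for $c_2$. In either case, \eqref{eqmerge} with $\tau=-2/3$ and the inequality $m_1m_2\le M^2/4$ give
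\[
c_1+c_2\ge\psi(M)-m_1m_2\Big(\frac23-\frac4{9M}\Big)\ge-\max\Big(0,\ \frac{M^2}6-\frac M9-\psi(M)\Big).
\]
The maximum of this cubic for $M\ge0$ is $7.17\ldots$, at $M=(14+\sqrt{84})/3$, and so the total cost is at least $-7.2$.

Now suppose $n=16$, so that $\chi(p_2)\equiv\chi(p_1)-1$. Either there are no exceptions or both occur, and we can assume that both occur and that $c_1+c_2<0$. Adding \eqref{eqc1} and \eqref{eqc2} and applying \eqref{eqmerge} with $\tau=4/3$ gives
\[
c_1+c_2\ge\psi(M)-m_1m_2\Big(\frac23-\frac{16}{9M}\Big)\ge-F(M),
\]
where $F(M)=M^2/6-4M/9-\psi(M)$. For $M\ge0$, the maximum of $F(M)$ is $4.63\ldots$, at $M=(14+\sqrt{72})/3$, and the maximum of $F(M)+3M/4$ is $10.44\ldots$, at $M=(14+\sqrt{99})/3$.

If $a_1\le3/4$, then $s=1-y_2$ is at least $m_1+m_2/2-5/12$. Using $s^2\ge4s-4$ and $\psi(m_2)\ge m_2(3-m_2)$ in the sum of \eqref{eqc1} and \eqref{eqc2}, we find that
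\[
c_1+c_2\ge m_2s^2+\psi(m_2)-4m_1m_2\ge m_2(m_2-8/3)\ge-16/9,
\]
which suffices. The case $b_2\ge-3/4$ follows by reversal.

We can therefore assume that $a_1>3/4$ and $b_2<-3/4$. The index $-1$ is kept and $y_0=a_1-1+m_0/2$, so \eqref{eqcost} and the Cauchy--Schwarz inequality imply
\[
\frac{c_0}{m_0}\ge\Big(a_1+1+\frac{m_0-6}2\Big)^2+\frac{(m_0-6)^2}{12}\ge\frac{(a_1+1)^2}4>\frac34.
\]
Likewise $c_3>3m_3/4$. The other indices $4,\dots,16$ split into kept indices and pairs, to which we apply Lemma~\ref{lemmalight}, \eqref{eqpair}, and \eqref{eqg}. If at least two of the pairs are heavy, then the total cost is at least $5/2-F(M)>-2.2$. Otherwise it is at least
\[
\frac34\Big(\frac{50}3-M\Big)-\frac{39}{10}-F(M)>8.6-10.5>-2.2.\qedhere
\]
\end{proof}

The lattices $A_{16}^*$ and $A_{18}^*$ have covering densities $15.31\ldots$ and $21.84\ldots$. As we recalled in the introduction, $A_n^*$ is optimal among lattices for $n\le5$, and a strictly thinner lattice covering was already known for every $n\ge6$ other than $16$ and $18$ \cite{sv2006,dsv2008,dsv2009,smith,bs}. Theorem~\ref{theoremlattice} therefore completes the classification:

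\begin{corollary}
The lattice $A_n^*$ is a thinnest lattice covering of $\R^n$ if and only if $n\le5$.
\end{corollary}

\section{Nine-dimensional coverings}
\label{sec:9d}

Let $D_9$ be the lattice of integer vectors with even coordinate sum, let $s=(\frac12,\dots,\frac12)$, and let $D_9^+=D_9\cup(D_9+s)$. This set has one point per unit volume, and it is not a lattice because $2s\notin D_9^+$. Agrell and Eriksson \cite{ae} found it to be an excellent quantizer. As a covering it has $R^2=17/16$ and density $4.333\ldots$, which falls short of the record.

Projection onto the coordinates in $K=\{1,2,3,4\}$ maps $D_9^+$ onto $D_4^*$. Each fiber is one of the four cosets of $D_5$ in $D_5^*$, and so we obtain a four-colored configuration in $\R^4$, analogous to those in \cite[Section~4]{cr}. We leave these layers intact and deform the configuration beneath them. Specifically, we measure squared distances by
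\[
Q(x)=|x|^2+\frac{B(x)}{25},\qquad B(x)=2\big(x_3x_4-x_1x_2+(x_1+x_2)(x_3+x_4)\big).
\]
We also write $B$ for the symmetric matrix of this form. Its diagonal is zero and its nonzero eigenvalues are $\pm1$ and $\pm\sqrt5$, so $\det Q=624\cdot620/625^2$.

\begin{theorem}\label{theorem9d}
With respect to $Q$, the set $D_9^+$ has squared covering radius less than $1.0555$ and covering density less than $4.227$.
\end{theorem}

The second assertion follows from the first, since the density is $V_9R^9/\sqrt{\det Q}$. To prove the first, we tile space with the Delaunay cells of the undeformed set and cover each cell by $Q$-balls centered at its vertices.

\subsection{The Delaunay cells}

The two cosets in $D_9^+$ are the orbits of $0$ and $s$ under the affine Weyl group $W$ of $D_9$. With exponents denoting repeated coordinates, the fundamental simplex of $W$ has vertices
\[
z_0=0,\quad z_1=e_1,\quad z_k=\big((\tfrac12)^k,0^{9-k}\big)\ \ (2\le k\le7),\quad z_8=s-e_9,\quad z_9=s.
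\]
Label the reflection in the facet opposite $z_k$ by $k$. The Coxeter diagram is the path $2,3,\dots,7$, with $0$ and $1$ attached to $2$ and with $8$ and $9$ attached to $7$. We use two standard facts about reflection groups (see \cite[Chapters~4 and~21]{splag}). The stabilizer $W_x$ of a point $x$ in the simplex is generated by the reflections in the facets containing $x$, and for $z$ in the simplex, the points of $Wz$ nearest to $x$ are those in $W_xz$.

It follows that the Voronoi cells of $0$ and $s$ divide the simplex along the hyperplane $x_1+\dots+x_9=9/4$. A Voronoi vertex in the simplex is therefore either some $z_k$, or the point $z_{ij}$ where this hyperplane meets an edge $z_iz_j$ with $i\le4<j$. The diagram of its stabilizer is obtained by deleting $k$, or $i$ and $j$. Its nearest points must affinely span $\R^9$, so no component of that diagram can fix them all. For $z_k$ this forces $k=1$ or $8$. For $z_{ij}$ it forces each component to contain $0$ or $9$, so $ij$ is one of $08$, $19$, $15$, $48$, $16$, $38$, $18$, or $45$. The symmetry $x\mapsto s-(x_9,\dots,x_1)$ of $D_9^+$ exchanges $z_k$ with $z_{9-k}$, which leaves the six cases in Table~\ref{tablecells}.

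In the table, each cell is translated so that its circumcenter is the origin, and the descriptions allow for all signed permutations of the coordinates. For a set $I$ of four coordinates, $H_I$ denotes either of the two half-cubes in $\{\pm\frac12\}^I$, given by fixing the parity of the number of minus signs.

\begin{table}[ht]
\caption{The Delaunay cells of $D_9^+$, with squared circumradius $r^2$. We will not need the vertices of the last two.}
\label{tablecells}
\centering
\begin{tabular}{lcl}
\toprule
Center & $r^2$ & Vertices\\
\midrule
$z_{45}=((\frac12)^4,\frac14,0^4)$ & $17/16$ & $H_I+e_k/4$ and $H_J-e_k/4$, where\\
 & & $I$, $J$, $\{k\}$ partition the coordinates\\[3pt]
$z_{18}=(\frac34,(\frac14)^7,-\frac14)$ & $17/16$ & $\pm(\eps/4-\eps_ie_i)$, where $\eps\in\{\pm1\}^9$\\[3pt]
$z_{48}=((\frac12)^4,(\frac1{12})^4,-\frac1{12})$ & $149/144$ & $H_I-\eps/12$ and $5\eps/12-\eps_ie_i$ for $i\notin I$,\\
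 & & where $\eps$ is $0$ on $I$ and $\pm1$ elsewhere\\[3pt]
$z_1=(1,0^8)$ & $1$ & $\pm e_i$\\[3pt]
$z_{38}=((\frac12)^3,(\frac3{16})^5,-\frac3{16})$ & $123/128$ & \\[3pt]
$z_{08}=((\frac9{28})^8,-\frac9{28})$ & $729/784$ & \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Covering the cells}

Suppose a point $x$ in one of these cells is a convex combination $\sum\lambda_uu$ of the vertices such that
\begin{equation}\label{eqbg}
\sum\lambda_uB(u)\le\beta+\gamma|x|.
\end{equation}
Because $\sum\lambda_uQ(x-u)=\sum\lambda_uQ(u)-Q(x)$, some vertex $u$ satisfies
\begin{equation}\label{eqcover}
Q(x-u)\le r^2+\frac{\beta+\gamma|x|}{25}-\Big(1-\frac{\sqrt5}{25}\Big)|x|^2\le r^2+0.04\,\beta+0.00044\,\gamma^2.
\end{equation}

On a cross polytope with vertices $\pm d_i$, we choose the coefficients as follows. To represent $\sum\xi_id_i$ with coefficients adding up to $\alpha\ge\sum|\xi_i|$, we put $|\xi_i|$ on $\operatorname{sign}(\xi_i)d_i$ and divide the rest equally between two opposite vertices at which $B$ takes its least value $-G$. Then
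\begin{equation}\label{eqcross}
\sum\lambda_uB(u)=-\alpha G+\sum_i|\xi_i|\big(B(d_i)+G\big).
\end{equation}

Each $H_I$ is a cross polytope with $d_1,\dots,d_4$ orthonormal. For it, the last sum in \eqref{eqcross} is the inner product of $\sum\xi_id_i$ with a vector $f_I=\sum\pm(B(d_i)+G_I)d_i$, where $G_I$ denotes the value of $G$. Table~\ref{tablehalfcubes} lists the possibilities, which one can read off from the formula for $B$.

\begin{table}[ht]
\caption{The values of $B$ on a half-cube $H_I$.}
\label{tablehalfcubes}
\centering
\begin{tabular}{cccc}
\toprule
$|I\cap K|$ & $B(d_1),\dots,B(d_4)$ & $G_I$ & $|f_I|^2$\\
\midrule
$0$ or $1$ & $0,0,0,0$ & $0$ & $0$\\
$2$ & $1/2,1/2,-1/2,-1/2$ & $1/2$ & $2$\\
$3$ & $3/2,-1/2,-1/2,-1/2$ & $1/2$ & $4$\\
$3$ & $1/2,1/2,1/2,-3/2$ & $3/2$ & $12$\\
$4$ & $1,1,-1,-1$ & $1$ & $8$\\
$4$ & $2,0,0,-2$ & $2$ & $24$\\
\bottomrule
\end{tabular}
\end{table}

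\begin{proof}[Proof of Theorem~\ref{theorem9d}]
We treat the rows of Table~\ref{tablecells} in order, writing $x|_I$ for the projection of $x$ onto the coordinates in $I$.

For $z_{45}$, the coefficients of the vertices in $H_I+e_k/4$ add up to $1/2+2x_k$, and $B(u\pm e_k/4)=B(u)\pm\langle u,b\rangle/2$ with $b=Be_k$. By \eqref{eqcross}, inequality \eqref{eqbg} holds with
\[
\beta=-\frac{G_I+G_J}2,\qquad\gamma^2=4(G_I-G_J)^2+\big|f_I+\tfrac12b|_I\big|^2+\big|f_J-\tfrac12b|_J\big|^2.
\]
The vector $b$ vanishes if $k\notin K$, and otherwise it is $\pm1$ on $K\setminus\{k\}$ and $0$ elsewhere. Up to interchanging $I$ and $J$, Table~\ref{tablehalfcubes} gives the following values of $\beta$ and upper bounds for $\gamma^2$:
\[
\begin{array}{cl}
(|I\cap K|,|J\cap K|) & (\beta,\gamma^2)\\[2pt]
(4,0) & (-1/2,\,12)\text{ or }(-1,\,40)\\
(3,1) & (-1/4,\,5)\text{ or }(-3/4,\,21)\\
(2,2) & (-1/2,\,4)\\
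(3,0) & (-1/4,\,27/4)\text{ or }(-3/4,\,111/4)\\
(2,1) & (-1/4,\,23/4).
\end{array}
\]
Only the entry $27/4$ requires more than the triangle inequality. In that case $f_I=\pm2d_1$ with $B(d_1)=3/2$, and $|\langle d_1,b\rangle|$ is $1/2$ or $3/2$. If it were $3/2$, then one of the sign vectors $2d_1|_K\pm e_k$ on $K$ would have $B=12>4\sqrt5$, which is impossible. Thus $\gamma^2\le1+4+1+3/4$. In every case, the right side of \eqref{eqcover} is at most
\[
17/16-0.01+0.00044\cdot27/4<1.0555.
\]

For $z_{18}$, let $d_i=\eps/4-\eps_ie_i$ and $\rho_i=\eps_i(B\eps)_i$. Then $B(d_i)=B(\eps)/16-\rho_i/2$, where $B(\eps)=\sum\rho_i$. We have $\rho_i=0$ for $i\notin K$, and up to order $(\rho_1,\dots,\rho_4)$ is one of
\[
(3,3,1,1),\ \ (3,1,1,-1),\ \ (1,1,-1,-1),\ \ (1,-1,-1,-3),\ \ (-1,-1,-3,-3).
\]
In each case $G\ge1/2$ and $\sum_i(B(d_i)+G)^2\le69/4$. Since $\langle d_i,d_j\rangle=\delta_{ij}+1/16$, we have $\sum\xi_i^2\le|\sum\xi_id_i|^2$. Hence \eqref{eqcross} gives \eqref{eqbg} with $\beta=-1/2$ and $\gamma^2=69/4$, and the right side of \eqref{eqcover} is less than $1.051$.

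For $z_{48}$, the coefficients of the vertices in $H_I-\eps/12$ add up to $13/18-\frac23\langle x,\eps\rangle$. Let $f$ be the component of $B\eps$ orthogonal to $\R^I$ and to $\eps$, and let $f'=\frac56f-\frac16(B\eps)|_I$. Then $|f'|^2\le\frac{25}{36}|B\eps|^2\le\frac{25}{36}\cdot20<14$. Expanding $B$ shows that
\[
B(u)=\frac{B(\eps)}{144}+\langle u,f'\rangle+
\begin{cases}
B(u|_I)&\text{if $u\in H_I-\eps/12$, and}\\
0&\text{if $u=5\eps/12-\eps_ie_i$.}
\end{cases}
\]
By \eqref{eqcross}, we can therefore take
\[
\beta=\frac{B(\eps)}{144}-\frac{13}{18}G_I\qquad\text{and}\qquad\gamma=\big|f_I+\tfrac23G_I\eps+f'\big|.
\]
Here $B(\eps)\le4\sqrt5<9$. Table~\ref{tablehalfcubes} shows that $|f_I|^2\le12G_I$ and $G_I\le2$, so $|f_I+\frac23G_I\eps|^2\le17G_I$ and $\gamma^2\le34G_I+28$. With these estimates the coefficient of $G_I$ in \eqref{eqcover} is negative, and the bound is at most $149/144+0.0025+0.01232<1.05$.

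For $z_1$ we can take $\beta=\gamma=0$. In the last two rows we can take $\beta=\sqrt5\,r^2$ and $\gamma=0$, which gives at most $(1+\sqrt5/25)\cdot123/128<1.047$. Every cell is therefore covered, as desired.
\end{proof}

\end{document}
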